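\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}
\title{Critical exponents of $O(\infty)$ models on graphs are not fixed by the spectral dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
On a lattice the $O(n)$ model becomes the spherical model as $n\to\infty$.
Burioni, Cassi and Destri argued that on a graph the two models still share the
singular part of the free energy, so that the exponents depend only on the
spectral dimension. We show that this is false in general, and we give a formula
for the critical isotherm that replaces it. The formula uses the heat kernel of
the saddle-point operator and contains the spherical value as a special case.
We apply it to explicit bounded couplings on $\mathbb Z^d$, $d\ge3$, all of
spectral dimension $d$. The exponent $\delta$ takes every value above
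$\max\{1,3/(d-2)\}$. For $d\ge5$ an arbitrarily weak modulation of the couplings
gives a susceptibility exponent $\gamma<1$ and removes the jump of the specific
heat, while the spherical model on the same graph keeps its usual behavior.
\end{abstract}
\maketitle

A spin system on an irregular structure has no Fourier modes and no obvious
dimension, and it is not clear which features of the structure decide its
critical behavior. For models with a continuous symmetry the natural candidate
is the spectral dimension $\bar d$, which describes the small eigenvalues of the
Laplacian. It does determine the exponents of the spherical model on a graph
\cite{cf}.

The next case to examine is the $O(n)$ model at $n=\infty$. On a translation
invariant lattice it has the spherical free energy \cite{stanley,kt}. On a graph
it needs one Lagrange multiplier for each site \cite{knops,kps}, and the two free
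energies differ. Burioni, Cassi and Destri \cite{bcd} argued that their singular
parts agree nevertheless, and concluded that the $O(\infty)$ exponents are
functions of $\bar d$. This is still the accepted result. Titov and Trombettoni
have recently used it for classical spins \cite{tt1} and based on it an extension
to quantum rotors \cite{tt2}.

Related systems suggest caution. Surfaces and defects change the local exponents
of the $O(\infty)$ model \cite{bm,bi}. Aperiodic couplings that are marginal in
the sense of Luck \cite{luck} give varying exponents in mean-field theory, as was
found numerically in \cite{bb}, and in the Ising model on the Bethe lattice
\cite{it}. To our knowledge, no non-spherical bulk exponent has been established
for the $O(\infty)$ model on a graph covered by \cite{bcd}.

In this letter we prove that such exponents occur, and we compute them. We first
express the critical isotherm on a general graph through the operator that solves
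the local constraints. We then choose this operator in advance and read the
couplings from it. The resulting models satisfy the assumptions of \cite{bcd},
including ``purity'', which requires the leading infrared singularity and its
coefficient to be the same on all subgraphs of positive measure.

Let $\mathcal G$ be an infinite graph of bounded degree, exhausted by finite sets
$\Lambda$ with $N$ sites and $o(N)$ boundary sites. On $\mathbb Z^d$ these are
cubes. The couplings $J_{ij}$ on the links lie between two positive constants,
and $L_{ij}=\delta_{ij}\sum_kJ_{ik}-J_{ij}$ is the Laplacian. With spins uniform
on the sphere $|{\bf S}_i|^2=n$, the $O(\infty)$ pressure is
\begin{equation}
p(T,h)=\lim_{\Lambda}\lim_{n\to\infty}\frac1{nN}\log\int
\exp\Big(\frac1T\sum_{\langle ij\rangle}J_{ij}\,{\bf S}_i\cdot{\bf S}_j
+h\sqrt n\sum_iS_i^{(1)}\Big)\,d{\bf S}.
\label{p}
\end{equation}
The free energy is $-Tp$, and the magnetization $m(T,h)$ is either one-sided
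derivative of $p$ in $h$. We write $[F_i]=\lim_\Lambda N^{-1}\sum_{i\in\Lambda}F_i$.
On a general graph we assume that these limits exist. In our examples we prove
that they do, and that the order of the limits in (\ref p) is irrelevant. The
letters $c,C$ denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$.

Let $K\ge0$ be a bounded symmetric operator whose off-diagonal entries are
negative on the links and zero elsewhere. Write $q_t=e^{-tK}$. We call $K$ a
\emph{saddle-point operator} for $J$ at $T=1$ if
\begin{equation}
J_{ij}=-K_{ij}\sqrt{G_iG_j},\qquad G_i=\int_0^\infty q_t(i,i)\,dt .
\label{saddle}
\end{equation}
This says that the Gaussian field with covariance $K^{-1}$, normalized to unit
variance at every site, has the couplings $J$. We describe $K$ by three exponents
$\omega,\sigma,\theta$, requiring for $t\ge1$
\begin{equation}
\sup_iq_t(i,i)\le Ct^{-\omega},\quad
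[q_t(i,i)]\le Ct^{-\sigma},\quad
[q_t(i,i)^{1/2}]\ge ct^{-(\sigma+\theta)/2},\quad
\Big[\sum_jq_t(i,j)\Big]\asymp t^{-\theta}.
\label{H}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{If (\ref{saddle}) and (\ref H) hold with
$1<\omega\le\sigma<2$ and $0\le\theta<1$, then as $h\downarrow0$}
\begin{equation}
p(1,h)-p(1,0)\asymp h^{1+1/\delta},\qquad m(1,h)\asymp h^{1/\delta},\qquad
\delta=\frac{\sigma+1-\theta}{\sigma-1+\theta}.
\label{delta}
\end{equation}

This is the hyperscaling relation with dimension $2\sigma$ and anomalous exponent
$2\theta$. The spherical value corresponds to $2\sigma=\bar d$ and $\theta=0$, and
both equalities can fail.

To define the examples, fix an odd integer $b\ge3$ and $0<r<1$. Write each
$x\in\mathbb Z$ in base $b$ with digits from $-(b-1)/2$ to $(b-1)/2$, and let $s(x)$
be the number of nonzero digits. Put
\begin{equation}
\varphi_x=r^{s(x)},\qquad
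(Af)_x=-f_{x+1}-f_{x-1}+\frac{\varphi_{x+1}+\varphi_{x-1}}{\varphi_x}\,f_x .
\label A
\end{equation}
Since $|s(x+1)-s(x)|\le1$, the operator $A$ is bounded. It is a variant of the
self-similar chains studied in \cite{itr,ct}. On $\mathbb Z^d$, $d\ge3$, let $K$ be
the sum of the ordinary nonnegative chain Laplacians in directions $1,2$ and of
copies of $A$ in directions $3,\dots,d$. We \emph{define} the couplings by
(\ref{saddle}), that is, $J_{ij}=\sqrt{G_iG_j}$. With $z_j=1+(b-1)r^j$ and
$\tau=z_2z_{-2}$, we shall find
\begin{equation}
\omega=1+(d-2)\frac{\log z_2}{\log\tau},\qquad
\sigma=1+(d-2)\frac{\log b}{\log\tau},\qquad
\theta=(d-2)\frac{\log(bz_2/z_1^2)}{\log\tau}.
\label{exps}
\end{equation}
The Cauchy--Schwarz inequality gives $\tau>b^2$ and $\theta>0$.

\medskip\noindent\textbf{Theorem 2.} \emph{These models have the following properties.}
\begin{itemize}
\item[(a)] \emph{The couplings are bounded above and below, and tend uniformly to a
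constant as $r\to1$. The weighted graph is pure, with $\bar d=d$.}
\item[(b)] \emph{The critical temperature is $1$. The spontaneous magnetization is
positive for $T<1$, and the susceptibility is finite for $T>1$.}
\item[(c)] \emph{If $\tau>b^{d-2}$, then $m(1,h)\asymp h^{1/\delta}$ with}
\begin{equation}
1+\delta=\frac{2\log(\tau b^{d-2})}{(d-2)\log(b^2z_2/z_1^2)} .
\label{dex}
\end{equation}
\emph{Every $\delta>\max\{1,3/(d-2)\}$ occurs for some $b$ and $r$.}
\item[(d)] \emph{If $\omega>2$ and $\theta<1$, then as $T\downarrow1$ the upper and
lower limits of $m(T,h)/h$ for $h\downarrow0$ are $\asymp(T-1)^{-\gamma}$, with
$\gamma=1-\theta<1$.}
\item[(e)] \emph{If $\omega>2$, then $p(T,0)=p_0+p_1w+p_2w^2+o(w^2)$ as
$w=1-1/T\to0$, with the same coefficients on both sides.}
\end{itemize}

The condition in (c) holds for all $r<1$ when $d=3,4$. For $d=3$, expanding
(\ref{dex}) gives
\[
\delta=5+\frac{2(b-1)}{b^2\log b}(\log r)^2+O(|\log r|^3).
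\]
The conditions in (d) and (e) hold for $d\ge5$ and all $r$ close to $1$, because
$\omega\to d/2$ and $\theta\to0$.

The spherical model on the same weighted graph behaves as on the uniform lattice,
as we check below. It has $\delta=5$ for $d=3$ and $m^3\asymp h\log(1/h)$ for
$d=4$. For $d\ge5$ it has $\delta=3$, $\gamma=1$ and a jump in the specific heat.
The singular parts of the two free energies therefore differ in every dimension
$d\ge3$, for arbitrarily weak modulation. By (e), for $d\ge5$ they differ even at
$h=0$.

\medskip
The first step of the proof is a variational formula. Consider a finite $\Lambda$
with couplings $J_{ij}\ge0$, the temperature being absorbed in them, and fields
$h_i$. Let $P(J,h)=\lim_n n^{-1}\log Z$, where $Z$ is the partition function. Put
$\psi_i=S_i^{(1)}/\sqrt n$ and ${\bf S}_i\cdot{\bf S}_j/n=\Gamma_{ij}+\psi_i\psi_j$.
The Gram matrix of $N+1$ independent uniform unit vectors in $\mathbb R^n$ has
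density proportional to its determinant raised to the power $(n-N-2)/2$
\cite{muirhead}. Take these vectors to be the normalized spins and the direction of
the field. The determinant is then $\det\Gamma$, and Laplace's method gives
\begin{equation}
P=\max\Big\{\sum_{\langle ij\rangle}J_{ij}(\Gamma_{ij}+\psi_i\psi_j)
+\langle h,\psi\rangle+\tfrac12\log\det\Gamma\;:\;\Gamma>0,\ \Gamma_{ii}+\psi_i^2=1\Big\}.
\label{primal}
\end{equation}
Let $W$ be positive definite with $W_{ij}=-J_{ij}$ for $i\ne j$. Under the
constraints, the functional in (\ref{primal}) equals
\[
\tfrac12\big(\Tr W-\Tr W\Gamma+\log\det\Gamma-\langle\psi,W\psi\rangle\big)
+\langle h,\psi\rangle .
\]
Maximizing this expression without constraints yields
\begin{equation}
2P\le\Tr W-N-\log\det W+\langle h,W^{-1}h\rangle .
\label{dual}
\end{equation}
Equality holds exactly when $\Gamma=W^{-1}$ and $\psi=W^{-1}h$ satisfy the
constraints. The Lagrange conditions for (\ref{primal}) provide such a $W$. Hence
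the maximizer is unique and $\psi_i=\partial P/\partial h_i$. These are the
saddle-point equations of \cite{knops,kps}, and the duality is the one familiar
from covariance selection \cite{dempster}.

We also note that $n^{-1}\log Z$ changes by at most
$\sum|\Delta J_{ij}|+\sum|\Delta h_i|$ when the data change. A change that is $o(1)$
in mean over $\Lambda$ therefore leaves $p$ unaffected.

Now let $K$ satisfy (\ref{saddle}) and (\ref H) with $\omega>1$, and let $K_\Lambda$
be its restriction to $\Lambda$. The off-diagonal signs imply
$0\le e^{-tK_\Lambda}\le e^{-tK}$ entrywise, so $K_\Lambda$ is invertible. For fixed
$t$, the power series shows that the diagonal entries of the two kernels approach
each other uniformly as the distance from $\Lambda^c$ grows. Since $\omega>1$, the
same holds for $g_i^2=(K_\Lambda^{-1})_{ii}$ and $G_i$. Both lie between
$\|K\|^{-1}$ and $C$. We may thus compute $p$ with the couplings
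\begin{equation}
J^\Lambda_{ij}=-K_{ij}\,g_ig_j .
\label{JL}
\end{equation}
For these couplings and $h=0$, the matrix $W=gK_\Lambda g$ gives equality in
(\ref{dual}). Here and below a vector used as a matrix is diagonal.

We can now prove Theorem 1. Write $F(h)=p(1,h)-p(1,0)$. The choice
$W=g(K_\Lambda+\mu)g$ in (\ref{dual}) gives
\[
2\big(P(J^\Lambda,h)-P(J^\Lambda,0)\big)\le
\Tr\big(\mu K_\Lambda^{-1}-\log(1+\mu K_\Lambda^{-1})\big)
+Ch^2\langle1,(K_\Lambda+\mu)^{-1}1\rangle ,
\]
where we used that the entries of $(K_\Lambda+\mu)^{-1}$ are nonnegative. The trace
equals $\int_0^\infty(e^{-\mu t}-1+\mu t)\Tr e^{-tK_\Lambda}\,dt/t$. Dividing by $N$
and using (\ref H), we obtain
\[
F(h)\le C\int_0^\infty\min\{\mu t,\mu^2t^2\}\,t^{-\sigma-1}dt
+Ch^2\int_0^\infty e^{-\mu t}t^{-\theta}dt
\le C\big(\mu^\sigma+h^2\mu^{\theta-1}\big).
\]
With $\mu=h^{2/(\sigma+1-\theta)}$ this is the upper bound in (\ref{delta}).

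For the lower bound we transfer part of the variance of the slow modes to the
magnetization. In (\ref{primal}) take
\[
M=\tfrac12K_\Lambda^{-1}e^{-tK_\Lambda},\qquad
\Gamma=g^{-1}(K_\Lambda^{-1}-M)g^{-1},\qquad \psi_i=\sqrt{M_{ii}}/g_i .
\]
The constraints hold. Because $M_{ij}\le\sqrt{M_{ii}M_{jj}}$ and $J^\Lambda\ge0$, the
coupling term is at least its zero-field value. The logarithm of the determinant
changes by
$\Tr\log(1-\frac12e^{-tK_\Lambda})\ge-\Tr e^{-tK_\Lambda}$. Finally,
\[
M_{ii}=\tfrac12\int_t^\infty(e^{-t'K_\Lambda})_{ii}\,dt'
\ge\tfrac t2\,(e^{-2tK_\Lambda})_{ii}.
\]
Therefore, for $t\ge1$,
\[
F(h)\ge-Ct^{-\sigma}+c\,h\,t^{(1-\sigma-\theta)/2}.
\]
Choosing $h\,t^{(\sigma+1-\theta)/2}=2C/c$ gives the lower bound in (\ref{delta}).
Convexity gives $F(h)/h\le m(1,h)\le F(2h)/h$, which completes the proof of
Theorem 1.

The spherical value is recovered when $K$ has a zero mode $\varphi$ bounded between
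positive constants. More precisely, suppose also that $\sup_iG_i<\infty$ and that,
for $t\ge1$ and some $2<\bar d<4$,
\[
\sup_i(e^{-tL})_{ii}\le Ct^{-\bar d/2},\qquad[(e^{-tL})_{ii}]\ge ct^{-\bar d/2}.
\]
Then
$\langle\varphi u,K\varphi u\rangle=-\sum_{\langle ij\rangle}K_{ij}\varphi_i\varphi_j(u_i-u_j)^2
\asymp\langle u,Lu\rangle$.
The upper bound on the heat kernel is equivalent to a Nash inequality \cite{cks},
so it passes from $L$ to $K$. The lower bound on the trace passes by the min--max
principle. Moreover $[q_t(i,i)^{1/2}]\ge[q_t(i,i)]/\sup_iq_t(i,i)^{1/2}$, and
$q_t\varphi=\varphi$ gives $\sum_jq_t(i,j)\asymp1$. Thus (\ref H) holds with
$\omega=\sigma=\bar d/2$ and $\theta=0$, and $\delta=(\bar d+2)/(\bar d-2)$.

\medskip
The second step is to verify (\ref H) for the examples, by resistance estimates of
the kind used in \cite{bck}. For $f=\varphi u$,
\[
\langle f,Af\rangle=\sum_x\varphi_x\varphi_{x+1}(u_{x+1}-u_x)^2 .
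\]
So $A\ge0$ describes a chain with resistances $1/(\varphi_x\varphi_{x+1})$ and masses
$\varphi_x^2$. A \emph{cell of level $k$} is an interval $I$ of $b^k$ integers that
differ only in their last $k$ digits. If $\varphi_I$ is the value at its center, then
$\sum_{x\in I}\varphi_x^j=\varphi_I^jz_j^k$. The mass $V_I$ of the cell and the total
resistance $R_I$ of the links meeting it therefore satisfy
\[
V_I=\varphi_I^2z_2^k,\qquad R_I\asymp\varphi_I^{-2}z_{-2}^k,\qquad R_IV_I\asymp\tau^k .
\]
Let $E_I$ be the contribution to $\langle f,Af\rangle$ of the links inside $I$, and put
$\|f\|_I^2=\sum_If_x^2$. The oscillation of $u$ on $I$ is at most $\sqrt{R_IE_I}$, and
$V_I\min_Iu^2\le\|f\|_I^2$. Hence
\begin{equation}
V_I\max_Iu^2\le2\big(R_IV_IE_I+\|f\|_I^2\big).
\label{sup}
\end{equation}

Let $\tau^k\le t<\tau^{k+1}$, and apply (\ref{sup}) on the cells of level $k$ to
$f=e^{-tA/2}v$, where $\|v\|=1$. The spectral theorem gives
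$\sum_I(tE_I+\|f\|_I^2)\le1$. Taking the supremum over $v$, we find
\begin{equation}
(e^{-tA})_{xx}\le C\varphi_x^2/V_I,\qquad x\in I .
\label{up1}
\end{equation}
If $D$ is a union of $\ell$ cells, (\ref{sup}) and the Cauchy--Schwarz inequality give
$\sum_D|f_x|\le C(z_1^2/z_2)^{k/2}\sqrt\ell$. Taking the supremum over $v$ again,
\begin{equation}
\langle1_D,e^{-tA}1_D\rangle\le C\ell\,(z_1^2/z_2)^k .
\label{up2}
\end{equation}

For the lower bounds assume $k\ge1$. For $k=0$ they follow from
$(e^{-tA})_{xx}\ge e^{-t\|A\|}$. Let $f^0=\varphi u^0>0$ be the normalized ground state
of the restriction $A_I$, with eigenvalue $\lambda$. The central subcell $I'$ of level
$k-1$ has mass $V_I/z_2$, and a resistance of at least $cR_I$ separates it from each
end of $I$. Use as a test function the $u$ that equals $1$ on $I'$ and decreases to $0$
linearly in the resistance. It gives $\lambda\le C\tau^{-k}$.

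The eigenvalue equation makes $u^0$ concave in the resistance coordinate, so
$u^0\ge c\max u^0$ on $I'$. Normalization gives $\max u^0\ge V_I^{-1/2}$. Thus
$\sum_If^0_x\ge c(z_1^2/z_2)^{k/2}$. Since $e^{-tA}\ge e^{-tA_I}$ entrywise and
$t\lambda\le C$,
\begin{equation}
\sum_{x\in I}(e^{-tA})_{xx}^{1/2}\ge c\,(z_1^2/z_2)^{k/2},\qquad
\langle1_I,e^{-tA}1_I\rangle\ge c\,(z_1^2/z_2)^k .
\label{low}
\end{equation}

By (\ref{up1})--(\ref{low}), the four quantities in (\ref H) for the single chain $A$
obey the required bounds with the respective values
\[
z_2^{-k},\qquad b^{-k},\qquad b^{-k}(z_1^2/z_2)^{k/2},\qquad (z_1^2/bz_2)^k .
\]
The kernel $q_t$ is a product over the directions. Each ordinary direction
contributes a diagonal entry $\asymp t^{-1/2}$ and a row sum $1$. This proves
(\ref H) with the exponents (\ref{exps}). Note that $\omega>1$ always, and that
$z_2\le z_1$ implies $\theta\le\sigma-\omega$.

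We turn to (a). The bound $\omega>1$ gives $G_i\asymp1$. As $r\to1$, the operator $K$
tends in norm to the lattice Laplacian, and the constant in (\ref{up1}) stays bounded.
So $G_i$ tends uniformly to a constant.

The ratio $\varphi_{x+1}/\varphi_x$ is determined by the last $k$ digits of $x$, unless
all of them are maximal. It therefore agrees with a periodic sequence outside a set of
density $b^{-k}$. By the power series for $q_t$ and the bound $\omega>1$, each $G_i$ is a
uniform limit of continuous functions of finitely many such ratios. Hence $J$ can be
approximated in mean by periodic couplings, and the averages we use exist. For periodic
couplings, cutting $\Lambda$ into cubes of side $\ell$, a multiple of the period, changes
the pressure by $O(1/\ell)$ uniformly in $n$. It follows that the limit in $\Lambda$ exists
uniformly in $n$, and that the two limits in (\ref p) commute.

To check purity, add independent uniform $b$-adic integers to the coordinates
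$x_3,\dots,x_d$. This makes $J$ a stationary ergodic field. By the periodic
approximation, its expectations equal our spatial averages. For stationary ergodic
conductances bounded above and below, the local limit theorem \cite{at} states that
$t^{d/2}(e^{-tL})_{00}$ converges almost surely to a constant $C_0>0$. This quantity is
bounded, by the Nash inequality, so
\begin{equation}
\big[\,|t^{d/2}(e^{-tL})_{ii}-C_0|\,\big]\to0\qquad(t\to\infty).
\label{pure}
\end{equation}
On every subgraph of positive measure the average return probability is thus
$(C_0+o(1))t^{-d/2}$, with the same $C_0$. This proves (a).

Equation (\ref{pure}) also gives the spherical behavior stated above. The spherical
pressure is obtained by minimizing the bound (\ref{dual}) over $W=(L+\mu)/T$ only. Its
equation of state is
\[
m=Th/\mu,\qquad m^2=1-T/T_S+T\Delta(\mu),
\]
where $1/T_S=[L^{-1}_{ii}]$ and $\Delta(\mu)=\int_0^\infty(1-e^{-\mu t})[(e^{-tL})_{ii}]\,dt$.
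By (\ref{pure}), $\Delta(\mu)$ is of order $\mu^{1/2}$ for $d=3$, $\mu\log(1/\mu)$ for
$d=4$, and $\mu$ for $d\ge5$. This yields the stated isotherms. For $d\ge5$ and $h=0$ it
gives $\mu\asymp(T-T_S)_+$. Then $\gamma=1$, and the free energy is an analytic function
plus a term of exact order $(T-T_S)_+^2$.

To prove (c), note that $\tau>b^{d-2}$ means $\sigma<2$, and then
$\theta\le\sigma-\omega<1$. Theorem 1 applies and gives (\ref{dex}).

Now take $r=b^{-y/2}$ with fixed $y\ge2$ and $y+1>d-2$. Then $1\le z_1,z_2\le2$ and
$\tau\asymp b^{1+y}$. For large $b$ the condition in (c) holds, and
$\delta\to(y+1)/(d-2)$ as $b\to\infty$. This limit can be made arbitrarily close to
$\max\{1,3/(d-2)\}$. If $r$ is then decreased at fixed $b$, the number $\tau$ increases,
while $\delta$ varies continuously and tends to infinity. All the values claimed in (c)
are therefore attained.

\medskip
The third step is to move away from $T=1$. We need an elementary monotonicity property:
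when all $h_i>0$, each $\psi_i$ is nondecreasing in the couplings and in the fields.

The optimal $W$ is positive definite with nonpositive off-diagonal entries, so
$\psi=W^{-1}h>0$. The matrix $\psi W\psi$ has off-diagonal entries $-J_{ij}\psi_i\psi_j$
and row sums $h_i\psi_i$. It is the Laplacian of a network with conductances
$J_{ij}\psi_i\psi_j$, in which site $i$ is grounded through the conductance $h_i\psi_i$.
The resistance from $i$ to the ground is $R_i=\Gamma_{ii}/\psi_i^2$, so the constraint
reads $\psi_i^{-2}=1+R_i$. Suppose that $(J,h)\le(J',h')$ and that
$\rho=\max_i\psi_i/\psi_i'>1$. Each conductance of the first network is at most $\rho^2$
times that of the second. Rayleigh's principle gives
\[
\psi_i^{-2}\ge1+\rho^{-2}R'_i>(\rho\psi_i')^{-2}\qquad\text{for all }i,
\]
which contradicts the definition of $\rho$.

We use this in the following form. Let $K'$ be the lattice Laplacian plus a bounded
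potential, with $K'\ge\mu>0$. Let $u>0$ be bounded with $K'u>0$, and put
$\hat g_i^2=(K'^{-1})_{ii}+u_i^2$. Then
\begin{equation}
\hat g_i\hat g_j\le J_{ij}/T\ \text{ and }\ \hat g_i(K'u)_i\le h\ \text{ everywhere}
\quad\Longrightarrow\quad m(T,h+)\ge[u_i/\hat g_i].
\label{comp}
\end{equation}
The same statement holds with all three inequalities reversed and $m(T,h-)$ in place of
$m(T,h+)$.

To see this, define $\hat g$ on $\Lambda$ using $K'_\Lambda$. The matrix
$W=\hat gK'_\Lambda\hat g$ gives equality in (\ref{dual}) for the couplings
$\hat g_i\hat g_j$ and the positive fields $\hat g_i(K'_\Lambda u)_i$, with $\psi=u/\hat g$.
These data differ from their infinite-volume values by $o(1)$ in mean. Replace them by
their maxima with $(J/T,h)$. This can only increase $\psi$, and the new data differ from
$(J/T,h)$ by $o(1)$ in mean. By convexity in the field, every limit point of the average
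magnetization lies between $m(T,h-)$ and $m(T,h+)$. This proves (\ref{comp}). For the
reversed statement use minima.

For $T>1$ choose $K'=K+\mu$ and $u=\epsilon(K+\mu)^{-1}1$. This $u$ is bounded, since the
kernel of $(K+\mu)^{-1}$ decays exponentially. The difference
\[
G_i-(K+\mu)^{-1}_{ii}=\int_0^\infty(1-e^{-\mu t})\,q_t(i,i)\,dt
\]
tends to zero uniformly with $\mu$. It is at least $c\mu$ for $\mu\le1$, and it is at most
$C\mu$ if $\omega>2$.

For small $\mu$ we thus have $(K+\mu)^{-1}_{ii}\ge G_i/T$ at all sites. The reversed form
of (\ref{comp}), with $\epsilon=Ch$, gives
\[
m(T,h)\le Ch\chi_\mu,\qquad
\chi_\mu=\int_0^\infty e^{-\mu t}\Big[\sum_jq_t(i,j)\Big]dt<\infty .
\]
So the susceptibility is finite. If $\omega>2$ we may take $\mu=c(T-1)$ here.

In the other direction, let $T$ be close to $1$ and take $\mu=C(T-1)$ with $C$ large. Then
$(K+\mu)^{-1}_{ii}\le G_i/T-(T-1)$. For $\epsilon=ch$ and small $h$, (\ref{comp}) gives
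$m(T,h)\ge ch\chi_\mu$. Since $\chi_\mu\asymp\mu^{\theta-1}$ for $\theta<1$, this proves (d).

For $T<1$ we flatten $\varphi$ above a level $k$. Let $\log\zeta$ be the piecewise linear
function equal to $-\log\varphi_I$ at the centers of the cells of level $k$, and put
$\tilde\varphi=\varphi\zeta$. Then $\zeta_{x+1}/\zeta_x=1+O(b^{-k})$. On each such cell,
$\tilde\varphi\asymp\varphi/\varphi_I$ uniformly in $k$. Build $\tilde A$ and $\tilde K$ from
$\tilde\varphi$ as before, so that $\|\tilde K-K\|\le Cb^{-k}$.

On cells of level $j\le k$, the estimates leading to (\ref{up1}) are unchanged. On cells of
level $j>k$ they become
\[
R_IV_I\asymp\tau^kb^{2(j-k)},\qquad\tilde\varphi_x^2/V_I\le Cz_2^{-k}b^{-(j-k)} .
\]
Since $\log z_2/\log\tau\le1/2$, the first bound in (\ref H) holds for $\tilde K$ uniformly
in $k$. Consequently $\tilde G_i\to G_i$ uniformly as $k\to\infty$.

Fix $k$ such that $\inf_i(G_i/T-\tilde G_i)>0$. The function
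$u=\epsilon\tilde\varphi_{x_3}\cdots\tilde\varphi_{x_d}$ is bounded above and below and
satisfies $\tilde Ku=0$. Take $K'=\tilde K+\mu$, with $\epsilon$ small and fixed. The
condition on the couplings in (\ref{comp}) holds for every $\mu>0$, and the condition on the
field holds once $\mu$ is small. Hence $m(T,h)$ has a positive lower bound independent of
$h>0$. This completes the proof of (b).

\medskip
The last step is (e). We work in $\Lambda$ with the couplings (\ref{JL}), and write $K$ for
$K_\Lambda$ and $a_i=(K^{-1})_{ii}$. All constants are uniform in $\Lambda$. At $h=0$ the
maximum in (\ref{primal}) has $\psi=0$. Replacing $\Gamma$ by $g^{-1}\Gamma g^{-1}/(1-w)$ and
writing $W=gKg$, we get
\begin{align}
2P\big((1-w)J^\Lambda,0\big)&=(1-w)\Tr W-N-N\log(1-w)-\log\det W-S(w),\label{PS}\\
S(w)&=\min\{\Tr K\Gamma-N-\log\det K\Gamma\;:\;\Gamma>0,\ \Gamma_{ii}=(1-w)a_i\}.\nonumber
\end{align}
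Let $B_{ij}=((K^{-1})_{ij})^2$. The Schur product theorem gives $B\ge\|K\|^{-2}$. The row sums
of $B$ are $(K^{-2})_{ii}\le\int_0^\infty t\,q_t(i,i)\,dt\le C$, because $\omega>2$. Put
$\kappa=\langle a,B^{-1}a\rangle/N$. We claim that
\begin{equation}
S(w)/N=\tfrac12\kappa w^2+o(w^2)
\label{claim}
\end{equation}
for both signs of $w$, uniformly for large $\Lambda$.

Fix a small $\epsilon>0$. Approximate $1/x$ to within $\epsilon$ by a polynomial $\pi$ on a
fixed interval containing the spectrum of $B$, and put $U=\pi(B)a$. Then
$\|U-B^{-1}a\|\le C\epsilon\sqrt N$. The bound on the row sums gives
$\|U\|_\infty\le C_\epsilon$.

For the upper bound let $Q=(K+\mu)^{-1}$ and $B'_{ij}=Q_{ij}^2$. The matrix $B-B'$ has
nonnegative entries, and its row sums are at most
$\int_0^\infty t(1-e^{-\mu t})q_t(i,i)\,dt$. Choose $\mu$ so that they are below $\epsilon$.
Then $e=a-B'U$ satisfies $\|e\|\le C\epsilon\sqrt N$ and $\|e\|_\infty\le C_\epsilon$. The matrix
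\[
\Gamma=K^{-1}-w(QUQ+e)
\]
has the required diagonal. The product $K\Gamma$ is similar to $1-wY$, where
$Y=K^{1/2}(QUQ+e)K^{1/2}$ has operator norm at most $C_\epsilon$. So $\Gamma>0$ for small $|w|$.
Since $\|KQ\|\le1$, the Hilbert--Schmidt norm of $Y$ is at most
\[
\|K^{-1/2}UK^{-1/2}\|_{\rm HS}+\|K\|\,\|e\|=\langle U,BU\rangle^{1/2}+O(\epsilon\sqrt N).
\]
Expanding the logarithm gives $S(w)/N\le\frac12(\kappa+C\epsilon)w^2+C_\epsilon|w|^3$.

For the lower bound let $X$ be diagonal with $X\ge-\epsilon K$, and now put
$Y=K^{-1/2}XK^{-1/2}$. Apply the inequality $\Tr W'\Gamma-N\ge\log\det W'\Gamma$ to $W'=K+X$.
Using $\Tr Y=\langle a,X\rangle$ and $\Tr Y^2=\langle X,BX\rangle$, we obtain
\begin{equation}
S(w)\ge w\langle a,X\rangle-\Tr\big(Y-\log(1+Y)\big)
\ge w\langle a,X\rangle-\frac{\langle X,BX\rangle}{2(1-\epsilon)} .
\label{Slow}
\end{equation}
We would like to take $X=wU$, but this may violate $X\ge-\epsilon K$. The remedy is that the
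slow modes of $K$ live on a set of small density.

In a cell, the last $k$ digits are independent both under the uniform measure and under the
measure $\varphi_x^2/V_I$. A digit is zero with probability $1/b$ under the first and
$1/z_2>1/b$ under the second. Let $E$ be the set of sites at which the fraction of zeros among
the last $k$ digits of $x_3$ is closer to $1/z_2$ than to $1/b$. Given $\epsilon'>0$, the law of
large numbers provides a $k$ with two properties. The set $E$ has density below $\epsilon'$, and
its complement carries a fraction below $\epsilon'$ of the mass of each cell. Applying
(\ref{sup}) on every line parallel to the third axis then gives the operator inequality
\[
1_{E^c}\le2\epsilon'+C_kK .
\]
Now take
\[
X=wU1_{E^c}+2\epsilon'|w|\,\|U\|_\infty .
\]
Then $X\ge-C_kC_\epsilon|w|K\ge-\epsilon K$ for small $|w|$. If $\epsilon'$ is small enough in
terms of $\epsilon$, and $\Lambda$ is large, we also have $\|X-wU\|\le\epsilon|w|\sqrt N$. Thus
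(\ref{Slow}) gives $S(w)/N\ge\frac12(\kappa-C\epsilon)w^2$.

This proves (\ref{claim}). The numbers $\kappa$ and $\Tr W/N$ are bounded, and $\log\det W/N$ is
bounded by (\ref{PS}) at $w=0$. Letting $\Lambda$ grow in (\ref{PS}) along a subsequence on which
all three converge proves (e), and with it Theorem 2.

\medskip
The examples also locate the step of \cite{bcd} that fails. That argument uses Griffiths
inequalities to conclude that a bounded rescaling $J_{ij}\to J_{ij}\sqrt{a_ia_j}$ preserves the
universality class of the $O(n)$ model. Such inequalities compare the two models at different
temperatures, and so they do not compare their critical points. Our couplings are exactly a
rescaling of this form of the uniform lattice, with $a_i=G_i$. The rescaling is bounded, but the
zero mode of the saddle-point operator is not bounded away from zero, and its fluctuations change
the exponents.

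For $d\ge5$ the spectral dimension places no restriction on $\delta$ in the range $(1,\infty)$.
Values below $1$ cannot occur, since comparison with $J=0$ gives $m\ge ch$. We have not determined
the exponent of the spontaneous magnetization, or that of the specific heat beyond (e), and we make
no claim about exponents at finite $n$. For the $1/n$ expansion proposed in \cite{bcd} as a test of
geometrical universality, the results show that already the leading term depends on more than
$\bar d$.

\end{document}
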